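\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Riemann-Roch Spaces and Pure Gaps at Partially Ramified Places of Kummer Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study divisors on a Kummer extension $y^m=f(x)$ that are not Galois invariant. To every divisor $G$ we attach an explicit lower bound $\mu(G)$ for $\ell(G)$, which does not depend on the position of the branch points. For general branch points in characteristic zero we prove that $\ell(G)-\mu(G)<m^2/8$. We prove equality, in zero or large characteristic, when $G$ has at most one exceptional place in each fiber and the ramification indices of these places are totally ordered by divisibility. Fibers with two places are treated in every characteristic. This gives the Weierstrass semigroups and pure gaps at places that are not totally ramified. For a single place we count the exceptional curves and determine when there are none. Examples show that none of the hypotheses for equality can be dropped.
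\end{abstract}

\begin{IEEEkeywords}
Algebraic geometric codes, Kummer extension, Riemann-Roch space, Weierstrass semigroup, pure gap.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{T}{he} dimension of an algebraic geometric code is read off from Riemann-Roch spaces, and its minimum distance can be estimated from the way these spaces grow. Homma and Kim~\cite{HK} showed that pure gaps at two places improve the Goppa bound, and Carvalho and Torres~\cite{CT} did the same for any number of places. To apply their results one has to know $\ell(G)$ for all divisors $G$ supported on the chosen places.

Kummer extensions have been a main source of such computations. Hu and Yang~\cite{HY} considered $y^m=f(x)^\lambda$ with $f$ separable and $\gcd(m,\lambda\deg f)=1$, so that every ramified place is totally ramified. They found bases of the Riemann-Roch spaces, the Weierstrass semigroups and the pure gaps at these places. The totally ramified places of an arbitrary Kummer extension are by now well understood; see Abd\'on, Borges and Quoos~\cite{ABQ}, Bartoli et al.~\cite{BMMQ}, Castellanos, Mendoza and Tizziotti~\cite{CMT}, and Zhang and Zhao~\cite{ZZ1,ZZ2}. Other places occur in~\cite{MST,ZZ3}, through Galois-invariant divisors. In all these cases $\LL(G)$ splits into eigenspaces by a theorem of Maharaj~\cite{Mah}. For a single place that is not totally ramified, the best general result we know is due to Cotterill, Mendoza and Speziali~\cite[Proposition 3.5]{CMS}, who found a subset of the gap set.

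In this paper we allow arbitrary exponents and divisors that are not invariant. Then $\ell(G)$ may depend on the position of the branch points, so a formula in the exponents alone can be expected only for general positions. We define an explicit number $\mu(G)\le \ell(G)$ and prove the following.
\begin{enumerate}
\item Suppose that in each fiber all coefficients of $G$ but at most one are equal, and that the ramification indices of the exceptional places are totally ordered by divisibility. The second condition is automatic if $m$ is a prime power. Then $\ell(G)=\mu(G)$ for general parameters, in characteristic zero or above an explicit bound (Theorem~\ref{thm:main}). For fibers with two places no bound is needed (Theorem~\ref{thm:two}).
\item For \emph{every} $G$ and general parameters in characteristic zero, $\ell(G)-\mu(G)\le (m^2-1)/8$, whatever the genus (Theorem~\ref{thm:error}).
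\item The first result determines the Weierstrass semigroup and the pure gaps at such places (Theorem~\ref{thm:semi}). For one place, and any $m$, we count the curves on which the formula fails. We also characterize the exponents for which it holds on all curves and in all characteristics (Theorem~\ref{thm:rigid}).
\end{enumerate}
One would like to have $\ell(G)=\mu(G)$ for all $G$ on a general curve. This is false. It fails for every pair of incomparable ramification indices, for several places in one fiber even when $m$ is prime, and in small characteristic. The error in 2) can be about $m/4$; we do not determine its exact order of growth.

We use Maharaj's restriction of divisors and the theory of St\"ohr and Voloch~\cite{SV}. Wronskians were used to weigh the Weierstrass points of superelliptic curves by Towse~\cite{Tow}. The idea behind Theorem~\ref{thm:error}, that moving the singular points of an irreducible connection closes the gaps in its splitting type, is due to Bolibruch in rank two and appears in general in Landesman and Litt~\cite[Theorem 1.3.4]{LL}. Lemma~\ref{lem:hyp} adapts the logarithmic derivative proof of the Mason-Stothers theorem.

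Section~\ref{sec:pre} collects facts on arbitrary function fields. Section~\ref{sec:RR} treats the Riemann-Roch spaces, and Section~\ref{sec:W} the Weierstrass semigroups and pure gaps. Section~\ref{sec:ex} contains the examples and counterexamples.

\section{Preliminary results over arbitrary function fields}\label{sec:pre}
Let $F$ be a function field of genus $g$ over an algebraically closed field $K$ of characteristic $p\ge0$. Dimensions of Riemann-Roch spaces are unchanged by constant field extension, so our results apply to rational places over $\mathbb F_q$. For semigroups at $l$ places one assumes $q\ge l$, as usual.

Let $Q_1,\dots,Q_l$ be distinct places. For $s\in\N_0^l$ put $G_s=\sum s_iQ_i$. The Weierstrass semigroup $H(Q_1,\dots,Q_l)$ consists of those $s$ for which $G_s$ is a pole divisor. A vector $s\in\N^l$ is a pure gap if $\ell(G_s)=\ell(G_s-Q_i)$ for all $i$. We write $G_0(Q_1,\dots,Q_l)$ for the set of pure gaps and $G(Q)$ for the gap set of one place.

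\begin{lem}[\cite{CT}]\label{lem:CT}
We have $s\in H(Q_1,\dots,Q_l)$ if and only if $\ell(G_s)\ne\ell(G_s-Q_i)$ for every $i$ with $s_i>0$. If $s$ is a pure gap and $G=\sum(2s_i-1)Q_i$, then a differential code $C_\Omega(D,G)$ has minimum distance at least $\deg G-(2g-2)+l$.
\end{lem}

Let $F/E$ be a tame Galois extension of degree $e$, and let $A$ be a divisor of $F$. Its restriction $A|_E$ has coefficient $\min_{Q|P}\lfloor v_Q(A)/e(Q|P)\rfloor$ at the place $P$. Thus $\LL(A)\cap E=\LL(A|_E)$. The conorm of $A|_E$ is at most $A$. If $A$ is invariant, it is also at least $A$ minus the different. With the Hurwitz formula this gives, for invariant $A$,
\begin{equation}\label{eq:deg}
e\deg A|_E\le\deg A,\qquad e\,(2g_E-2-\deg A|_E)\le 2g-2-\deg A .
\end{equation}

\begin{thm}[{\cite[Section 1]{SV}}]\label{thm:SV}
Let $D$ be a divisor, and assume $p=0$ or $p>\deg D$. Then all but finitely many places $P$ satisfy
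\[
\ell(D-nP)=\max\{0,\ell(D)-n\}\quad\text{for all } n\ge0 .
\]
\end{thm}
The exceptional places lie in the ramification divisor of $|D|$ or in its base locus. So if the curve and $D$ are defined over an algebraically closed subfield of $K$, then so are these places.

We also use that a vector bundle on the projective line is a direct sum of line bundles $\OO(b)$. Here $\OO(b)$ has Euler characteristic $b+1$ and $\max\{0,b+1\}$ independent sections.

\section{Riemann-Roch spaces over Kummer extensions}\label{sec:RR}
Let $m\ge2$ with $p\nmid m$, and let $F=K(x,y)$ be given by
\begin{equation}\label{eq:curve}
y^m=\prod_{i=1}^r(x-\alpha_i)^{\lambda_i},\qquad \sum_{i=1}^r\lambda_i=0,\qquad\gcd(m,\lambda_1,\dots,\lambda_r)=1,
\end{equation}
with distinct $\alpha_i\in K$ and $\lambda_i\in\Z$. We allow $m\mid\lambda_i$. After a change of coordinates, every Kummer extension has this form, with any given divisor supported over the $\alpha_i$. Over $\alpha_i$ there are $d_i=\gcd(m,\lambda_i)$ places, each with ramification index $e_i=m/d_i$.

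Write $\{\cdot\}$ for the fractional part. For $j\in\Z/m$ put
\[
\theta_i(j)=\Big\{\frac{j\lambda_i}{m}\Big\},\qquad \beta_j=\sum_{i=1}^r\theta_i(j),\qquad y_j=y^j\prod_{i=1}^r(x-\alpha_i)^{-\lfloor j\lambda_i/m\rfloor},\qquad
\kappa_i(j,s)=\Big\lfloor\frac{s}{e_i}+\theta_i(j)\Big\rfloor .
\]
For $e\mid m$, an \emph{$e$-class} is a residue class modulo $e$ in $\Z/m$. The function $\theta_i$ is constant on each $e_i$-class $B$ and separates these classes, so we also write $\theta_i(B)$ and $\kappa_i(B,s)$. For $S\subseteq\Z/m$ let $F_S=\bigoplus_{j\in S}K(x)y_j$.

Fix a primitive $m$-th root of unity $\zeta$, and put $t=x-\alpha_i$. The places $Q_{i,\sigma}$ over $\alpha_i$, $0\le\sigma<d_i$, correspond to the expansions $y=\zeta^\sigma t^{\lambda_i/m}u_i$, where $u_i$ is a fixed unit of $K[[t]]$. The choice of $u_i$ lets us give the label $\sigma=0$ to any one of them. At $Q_{i,\sigma}$ we have $y_j=\zeta^{\sigma j}t^{\theta_i(j)}u_{i,j}$, with units $u_{i,j}\in K[[t]]$ independent of $\sigma$. For an $e_i$-class $B$, the square matrix $(\zeta^{\sigma j})_{0\le\sigma<d_i,\,j\in B}$ is an invertible Vandermonde matrix.

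Let $G=\sum s_{i,\sigma}Q_{i,\sigma}$. Let $G^-\le G\le G^+$ be the closest invariant divisors below and above $G$.

\begin{lem}\label{lem:local}
A function $\sum_jc_jy_j$ with $c_j\in K(x)$ lies in $\LL(G)$ if and only if each $c_j$ has degree at most $-\beta_j$ and no finite poles outside the $\alpha_i$, and
\begin{equation}\label{eq:local}
\ord_{\alpha_i}\sum_{j\in B}\zeta^{\sigma j}u_{i,j}c_j\ \ge\ -\kappa_i(B,s_{i,\sigma})
\end{equation}
for all $i$, all $\sigma$ and all $e_i$-classes $B$.
\end{lem}
\begin{proof}
The $y_j$ form an integral basis at the finite points other than the $\alpha_i$, and the $x^{-\beta_j}y_j$ form one at infinity. At $Q_{i,\sigma}$ the class $B$ contributes only powers of $t$ with exponent in $\theta_i(B)+\Z$. Hence different classes cannot cancel.
\end{proof}

If $G$ is constant over $\alpha_i$, then \eqref{eq:local} is a separate condition on each $c_j$. So $\LL(G^+)$, with coefficients $s_i^+$, has the basis
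\begin{equation}\label{eq:basis}
x^ay_j\prod_i(x-\alpha_i)^{-\kappa_i(j,s_i^+)},\qquad j\in\Z/m,\quad 0\le a\le\sum_i\kappa_i(j,s_i^+)-\beta_j .
\end{equation}
This is the case covered by~\cite{Mah,HY}. In general $\LL(G)$ is cut out of $\LL(G^+)$ by the explicit linear equations \eqref{eq:local}, and a basis follows from \eqref{eq:basis} by elimination. The problem is to find the rank of these equations.

For $S\subseteq\Z/m$ define
\begin{equation}\label{eq:chi}
\chi_S(G)=\sum_{j\in S}(1-\beta_j)+\sum_{i=1}^r\sum_{B}\ \min_T\sum_{\sigma\in T}\kappa_i(B,s_{i,\sigma}),
\qquad \mu(G)=\max_{S\subseteq\Z/m}\chi_S(G).
\end{equation}
Here $B$ runs over the $e_i$-classes, and $T$ runs over the sets of labels for which $(\zeta^{\sigma j})_{\sigma\in T,\,j\in S\cap B}$ is square and invertible. These numbers do not depend on the $\alpha_i$. Let $E_S$ be the subbundle with generic fiber $F_S$ of the direct image of $\OO(G)$ on the line. Its space of sections is $\LL(G)\cap F_S$.

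\begin{prop}\label{prop:lower}
The Euler characteristic of $E_S$ is $\chi_S(G)$. Consequently $\ell(G)\ge\mu(G)\ge\deg G+1-g$.
\end{prop}
\begin{proof}
Away from the $\alpha_i$, the bundle $E_S$ agrees with $\bigoplus_{j\in S}\OO(-\beta_j)$. At $\alpha_i$ use the coordinates $\xi_j=u_{i,j}c_j$ and fix $B$. Among the linear forms $\sum_{j\in S\cap B}\zeta^{\sigma j}\xi_j$, choose a basis $T$ greedily in order of increasing $\kappa_i(B,s_{i,\sigma})$. This $T$ attains the minimum in \eqref{eq:chi}. Every other form is a $K$-linear combination of forms chosen before it, so the conditions \eqref{eq:local} for $\sigma\in T$ imply the rest. They change the degree by $\sum_{\sigma\in T}\kappa_i(B,s_{i,\sigma})$. The inequalities follow, the second by taking $S=\Z/m$.
\end{proof}

We say that $G$ has an \emph{exceptional place} $Q_i=Q_{i,0}$ over $\alpha_i$ if $d_i>1$ and all other places over $\alpha_i$ have one coefficient $s_i'$, different from the coefficient $s_i$ of $Q_i$. Suppose that this happens for $i\le l$, and that $G$ has constant coefficient $s_i'$ over $\alpha_i$ for $i>l$. Put $k_i(B)=\kappa_i(B,s_i)-\kappa_i(B,s_i')$ and $k^\pm=\max\{0,\pm k\}$. Then
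\begin{equation}\label{eq:chi1}
\chi_S(G)=\sum_{j\in S}\Big(1-\beta_j+\sum_{i=1}^r\kappa_i(j,s_i')\Big)+\sum_{i=1}^l\Big(\sum_{B\subseteq S}k_i(B)^+-\sum_{B\cap S\ne\emptyset}k_i(B)^-\Big).
\end{equation}
Indeed, $T$ can contain the label $0$ whenever $S\cap B\neq\emptyset$. It can avoid $0$ exactly when $S\cap B\ne B$, because the common kernel of the rows $\sigma\ne0$ is spanned by a vector with no zero entry.

Fix $p$, $m$, the $\lambda_i$ and the $s_{i,\sigma}$. A statement holds for \emph{general parameters} if it holds, for all choices of the $u_i$, whenever $(\alpha_1,\dots,\alpha_r)$ avoids a certain hypersurface. Over $\mathbb F_q$ this excludes a proportion $O(1/q)$ of the tuples. The coefficients of the equations \eqref{eq:local} are regular functions on the finite \'etale cover of the space of tuples obtained by adjoining the $u_i(0)$. By semicontinuity of the rank, an upper bound for $\ell(G)$ holds for general parameters once it holds for $\alpha_i$ algebraically independent over the prime field. \emph{We assume this independence in the proofs of the next three theorems.}

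For a class $B$ put $\ell_B(G)=\dim(\LL(G)\cap F_B)$ and $\mu_B(G)=\max_{S\subseteq B}\chi_S(G)$. Suppose that $e\mid m$ divides $e_i$ for every fiber on which $G$ is not constant. By \eqref{eq:local} and \eqref{eq:chi}, both $\ell$ and $\mu$ are then the sums of their parts over the $e$-classes. The same holds for $\ell_B$ and $\mu_B$ when $B$ is a union of $e$-classes.

\begin{thm}\label{thm:main}
Let $G$ have an exceptional place over each of $\alpha_1,\dots,\alpha_l$ and be constant over the other $\alpha_i$. Assume that $e_1\mid e_2\mid\dots\mid e_l$. If $p>0$, assume also that
\[
pe_1>\deg G^+\ \text{ if some } s_i<s_i',\qquad pe_1>2g-2-\deg G^-\ \text{ if some } s_i>s_i' .
\]
Then $\ell(G)=\mu(G)$ for general parameters.
\end{thm}
\begin{proof}
We prove by induction on $l$ that $\ell_B(G)=\mu_B(G)$ for every $e_1$-class $B$, where we take singletons if $l=0$. The case $l=0$ is \eqref{eq:basis}. Let $l\ge1$, and let $G'$ be obtained from $G$ by replacing $s_1$ with $s_1'$. The hypotheses pass to $G'$. So induction and additivity give $\ell_B(G')=\mu_B(G')$.

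Let $Y=K(x,y_{e_1})$, the fixed field of the inertia group of $Q_1$. Since $\theta_1(e_1)=0$, the equation of $y_{e_1}$ over $K(x)$ does not involve $\alpha_1$. Hence $Y$ is defined over the algebraic closure $K_1$ of the field generated by $\alpha_2,\dots,\alpha_r$. The place $P_1$ of $Y$ under $Q_1$ is not defined over $K_1$, as $x(P_1)=\alpha_1$.

Choose $j\in B$, and put
\[
z_0=y_j(x-\alpha_1)^{-\kappa_1(B,s_1')},\qquad D=(G'+(z_0))|_Y,\qquad k=k_1(B).
\]
The coefficients of $D$ over $\alpha_1$ are zero. So $D$ is supported over $\alpha_2,\dots,\alpha_r,\infty$, and is defined over $K_1$. Moreover $F_B=z_0Y$ and $(G+(z_0))|_Y=D+kP_1$. Therefore
\[
\ell_B(G')=\ell(D),\qquad \chi_B(G')=\deg D+1-g_Y,\qquad \ell_B(G)=\ell(D+kP_1).
\]
Because $e_1\mid e_i$, the group $\operatorname{Gal}(F/Y)$ fixes $Q_2,\dots,Q_l$. Thus $G'+(z_0)$ is invariant under it, and \eqref{eq:deg} applies. Note that $G^-\le G'\le G^+$.

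If $k=0$ there is nothing to prove. If $k<0$, then $p=0$ or $p>\deg D$, and Theorem~\ref{thm:SV} gives
\[
\ell_B(G)=\max\{0,\mu_B(G')+k\}.
\]
This equals $\mu_B(G)$, since by \eqref{eq:chi1} the passage from $G'$ to $G$ adds $k$ to $\chi_S$ for every nonempty $S\subseteq B$.

If $k>0$, let $W$ be a canonical divisor of $Y$ defined over $K_1$. Then $p=0$ or $p>\deg(W-D)$. Theorem~\ref{thm:SV} for $W-D$ and the Riemann-Roch theorem give
\[
\ell_B(G)=\max\{\mu_B(G'),\ \chi_B(G')+k\}.
\]
This equals $\mu_B(G)$, since now $\chi_B$ increases by $k$ and every other $\chi_S$ with $S\subseteq B$ is unchanged.
\end{proof}

For fibers with two places the condition on $p$ can be removed. This rests on the following lemma, which we prove after using it.

\begin{lem}\label{lem:hyp}
Let $p\ne2$, let $c_1,\dots,c_N$ be algebraically independent over the prime field, and let $L$ be the separable closure of the field they generate. Let $w^2=\prod_{i=1}^{2\gamma+2}(x-c_i)$ with $\gamma\ge0$, and let $P$ be a place of $L(x,w)$ over $x=0$. Then every nonzero $R\in L(x)w$ satisfies $v_P(R-1)\le\deg R-\gamma$.
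\end{lem}

\begin{thm}\label{thm:two}
Suppose that $G$ is constant over every $\alpha_i$ with $d_i>2$. Then $\ell(G)=\mu(G)$ for general parameters, in every characteristic not dividing $m$.
\end{thm}
\begin{proof}
Let $\alpha_1,\dots,\alpha_l$ be the points over which $G$ is not constant. We may assume $l\ge1$. Then $m$ is even and $d_1=\dots=d_l=2$. Take as $Q_i$ the place with the smaller coefficient. The field $Y=K(x,y_{m/2})$ is a quadratic extension of $K(x)$, of genus $\gamma$ say. It is branched at the $\alpha_i$ with $\lambda_i$ odd, and these have $i>l$.

Fix an $(m/2)$-class $B$ and $j\in B$. Put $z_0=y_j\prod_{i\le l}(x-\alpha_i)^{-\kappa_i(B,s_i')}$ and $D=(G^++(z_0))|_Y$. Then $D$ is invariant and is supported over $\alpha_{l+1},\dots,\alpha_r,\infty$. Let $P_i$ be the place under $Q_i$, and put $n_i=-k_i(B)\ge0$ and $n=\sum n_i$. As in the last proof,
\[
\ell_B(G)=\ell\Big(D-\sum n_iP_i\Big),\qquad \mu_B(G)=\max\{0,\ell(D)-n\}.
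\]
The $P_i$ are independent generic points over a field of definition of $Y$ and $D$. So semicontinuity gives $\ell_B(G)\le\ell(D-nP_1)$. It remains to show that $v_{P_1}(z)<\ell(D)$ for every nonzero $z\in\LL(D)$. Translate $x$ so that $P_1$ lies over $0$. The spaces $\LL(D-nP_1)$ are defined over the separable closure $L$ of the field generated by the $\alpha_i$, so we may take $z$ defined over $L$.

Write $z=z_++z_-$ as an invariant plus an anti-invariant function. Each of the two eigenspaces of $\LL(D)$ consists of a fixed unit at $P_1$ times all polynomials in $x$ below some degree. So the claim is clear if $z_+$ or $z_-$ is zero. Otherwise both summands of the direct image of $\OO(D)$ have sections, and hence $\ell(D)=\deg D+1-\gamma$. Put $R=-z_-/z_+$, and let $Z$ be the greatest common divisor of the effective divisors $(z_\pm)+D$. Then $\deg Z=\deg D-\deg R$. Also $\deg R>\gamma$, as $R$ has a zero or a pole at each ramified place. Lemma~\ref{lem:hyp} gives
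\[
v_{P_1}(z)=v_{P_1}(Z)+\max\{0,v_{P_1}(R-1)\}\le\deg Z+\deg R-\gamma=\ell(D)-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hyp}]
We use induction on $\deg R$. In lowest terms $R^2=cf_1A_1^2/(f_2A_2^2)$, with $c\in L^*$, polynomials $f_1,f_2,A_1,A_2$, and $f_1f_2=w^2$. Numerator and denominator have degree at most $\deg R$, so
\[
\deg A_1+\deg A_2+1\le\deg R-\gamma .
\]
We may assume $v=v_P(R-1)>0$. The derivations $\partial_i=\partial/\partial c_i$ and $\partial_0=x\,\partial/\partial x$ do not lower orders in $L[[x]]$. So each $h_i=\partial_iR/R\in L(x)$ vanishes at $0$ to order at least $v$. Each $h_i$ is regular at infinity.

For $i\ge1$ the denominator of $h_i$ divides $(x-c_i)A_1A_2$. If some such $h_i$ is nonzero, then $v\le\deg A_1+\deg A_2+1$, and we are done.

Suppose $h_1=\dots=h_N=0$. For $i\le2\gamma+2$ the residue of $2h_i$ at $c_i$ is $-\ord_{c_i}R^2$, and this order is odd. Hence $p>0$, and $p$ divides all these orders. Then $h_0$ has no pole at these $c_i$, so its denominator divides $A_1A_2$. If $h_0\ne0$ we are done again.

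Otherwise $R$ is killed by the partial derivatives with respect to the separating transcendence basis $x,c_1,\dots,c_N$ of $L(x,w)$ over $\mathbb F_p$. Hence $R=R_1^p$ with $R_1\in L(x,w)$, and $R_1\in L(x)w$ because $p$ is odd. By induction, $v\le p(\deg R_1-\gamma)\le\deg R-\gamma$.
\end{proof}

We close the section with a result for arbitrary divisors. The value $e=1$ is always allowed in it.

\begin{thm}\label{thm:error}
Let $p=0$ and let $G$ be arbitrary. Write $m=de$, where $e$ divides $e_i$ for every fiber on which $G$ is not constant. For general parameters,
\[
0\le\ell(G)-\mu(G)\le e\Big\lfloor\frac{d^2-1}{8}\Big\rfloor .
\]
\end{thm}
\begin{proof}
We may take $K$ to be the algebraic closure of $\mathbb Q(\alpha_1,\dots,\alpha_r)$. Extend $\partial_i=\partial/\partial\alpha_i$ to $F$ with $\partial_ix=0$. Then $\partial_iy_j=-\theta_i(j)y_j/(x-\alpha_i)$. Fix an $e$-class $B$, and write $E_B=\bigoplus_{\nu=1}^d\OO(b_\nu)$. Let $H=(x)_\infty$, and let $W_a$ be the $K(x)$-span of $\LL(G+aH)\cap F_B$. It is the generic fiber of $\bigoplus_{b_\nu\ge-a}\OO(b_\nu)$.

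On expansions in powers of $t=x-c$, the derivation $\partial_i$ acts by differentiating the coefficients and subtracting $\partial_i(c)\,d/dt$. So it preserves regularity at every finite place. It does not lower orders over $\alpha_{i'}$ for $i'\ne i$, and it lowers the order in $x-\alpha_i$ by at most one. At infinity it acts only on the coefficients. Hence $(x-\alpha_i)\partial_i$ maps $\LL(G+aH)$ into $\LL(G+(a+1)H)$, and so $\partial_iW_a\subseteq W_{a+1}$.

Let $c$ be an integer different from all $b_\nu$. Then $W=W_{-c-1}=W_{-c}$ is stable under all $\partial_i$. We claim that $W=F_S$ for some $S\subseteq B$. Let $z=y_{j_0}+\sum c_jy_j$ be a member of the reduced echelon basis of $W$. The element $y_{j_0}\partial_i(z/y_{j_0})$ lies in $W$ and has no pivot coordinate, so it is zero. Hence every $\partial_i$ kills $c_jy_j/y_{j_0}$, and $(c_jy_j/y_{j_0})^m\in\overline{\mathbb Q}(x)$. If $c_j\ne0$, this function has order zero at each $\alpha_i$. That forces $m\mid(j-j_0)\lambda_i$ for all $i$, contradicting \eqref{eq:curve}. The claim follows, and Proposition~\ref{prop:lower} gives
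\begin{equation}\label{eq:gap}
\mu_B(G)\ge\sum_{b_\nu>c}(b_\nu+1).
\end{equation}

If no $b_\nu$ equals $-1$, take $c=-1$ to get $\mu_B(G)=\ell_B(G)$. Otherwise let $c_-<-1<c_+$ be the nearest integers that differ from all $b_\nu$. Let $a$ be the number of $b_\nu$ in $[0,c_+)$, and $a'$ the number in $(c_-,-2]$. Then $a+a'\le d-1$. No integer between $c_-$ and $c_+$ is skipped, so \eqref{eq:gap} for $c_+$ and for $c_-$ gives
\[
\ell_B(G)-\mu_B(G)\le\min\Big\{\sum_{0\le b_\nu<c_+}(b_\nu+1),\ \sum_{c_-<b_\nu\le-2}(-b_\nu-1)\Big\}\le\min\Big\{\binom{a+1}{2},\binom{a'+1}{2}\Big\}\le\frac{d^2-1}{8}.
\]
Now sum over the $e$ classes.
\end{proof}

\section{Weierstrass semigroups and pure gap sets}\label{sec:W}
Let $Q_i$ be a place over $\alpha_i$ for $1\le i\le l$, with $e_1\mid\dots\mid e_l$. Totally ramified places are allowed. Let $\mathcal T$ be the set of all $e$-classes with $e\in\{e_1,\dots,e_l,m\}$. It is a forest under inclusion, and its leaves are the singletons. For $s\in\N_0^l$ define $\rho_s$ on $\mathcal T$ from the leaves upward:
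\begin{align*}
\rho_s(\{j\})&=\beta_j-1-\sum_{i\le l,\ e_i=m}\kappa_i(j,s_i),\\
\rho_s(B)&=\sum_{B'\text{ child of }B}\rho_s(B')^+-\sum_{i\le l,\ e_i=e}\kappa_i(B,s_i)\qquad\text{for an $e$-class $B$ with $e<m$.}
\end{align*}
If $s_i>0$, let $B_i$ be the unique $e_i$-class with $s_i/e_i+\theta_i(B_i)\in\Z$. Call $i$ \emph{blocked} for $s$ if $\rho_s(B)\ge0$ for every $B\in\mathcal T$ that contains $B_i$.

\begin{thm}\label{thm:semi}
Assume that $p=0$, or $pe_1>2g-2$, or $d_1\le2$. For general parameters the following hold.
\begin{enumerate}
\item $\ell(G_s)=\deg G_s+1-g+\sum_B\rho_s(B)^+$ for all $s\in\N_0^l$, where $B$ runs over the $e_1$-classes.
\item $H(Q_1,\dots,Q_l)=\{s\in\N_0^l\mid\text{no $i$ with $s_i>0$ is blocked for $s$}\}$.
\item $G_0(Q_1,\dots,Q_l)=\{s\in\N^l\mid\text{every $i$ is blocked for $s$}\}$.
\end{enumerate}
\end{thm}
\begin{proof}
If $\deg G_s>2g-2$, then $\ell(G_s)=\mu(G_s)$ by Proposition~\ref{prop:lower}. Theorem~\ref{thm:main} or~\ref{thm:two} applies to the finitely many other $s$, since $G_s^-\ge0$ and no exceptional coefficient is below $s_i'=0$. Taking the complement $U$ of $S$ in \eqref{eq:chi1}, we get
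\[
\mu(G_s)-(\deg G_s+1-g)=\max_{U\subseteq\Z/m}\Big\{\sum_{j\in U}(\beta_j-1)-\sum_{i=1}^l\sum_{B\cap U\ne\emptyset}\kappa_i(B,s_i)\Big\}.
\]
All $\kappa_i(B,s_i)$ are nonnegative. By induction along $\mathcal T$, the maximum over subsets $U$ of a given $B\in\mathcal T$, counting only the classes inside $B$, is $\rho_s(B)^+$. This proves 1).

Lowering $s_i$ by one lowers $\kappa_i(B_i,s_i)$ by one and changes no other $\kappa$. Thus $\rho_s(B_i)$ rises by one. A rise of $\rho_s(B)$ raises $\rho_s(B)^+$ exactly when $\rho_s(B)\ge0$. So $\ell(G_s-Q_i)=\ell(G_s)$ if and only if $i$ is blocked. Assertions 2) and 3) follow from Lemma~\ref{lem:CT} and the definition of pure gaps.
\end{proof}

If all $Q_i$ are totally ramified, $\mathcal T$ has only leaves, and we recover the inequalities of~\cite{HY,ZZ1}. Now let $l=1$, so that there is no divisibility condition. Put $n_j=(\beta_j-1)^+$ and $N_B=\sum_{j\in B}n_j$.

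\begin{cor}\label{cor:one}
Assume that $p=0$, or $pe_1>2g-2$, or $d_1\le2$. For general parameters, $G(Q_1)$ equals
\[
\Gamma=\big\{e_1(\nu-\theta_1(B))\ \big|\ B\text{ an $e_1$-class},\ 1\le\nu\le N_B\big\}.
\]
\end{cor}
The gaps found in~\cite[Proposition 3.5(a),(b)]{CMS}, which occur on every curve, are those with $\nu\le\max_{j\in B}n_j$.

We now make the word ``general'' precise for one place. For $0\ne u\in\Z/m$, let $\operatorname{supp}u=\{i\mid m\nmid u\lambda_i\}$. This set has at least two elements by \eqref{eq:curve}. Define
\[
\Delta=\sum_{\{j,j'\}}n_jn_{j'}\big(\#\operatorname{supp}(j-j')-2\big),
\]
where the sum runs over unordered pairs $j\ne j'$ with $j\equiv j'\pmod{e_1}$.

\begin{thm}\label{thm:rigid}
The following assertions hold.
\begin{enumerate}
\item Let $p=0$ or $pe_1>2g-2$. For any distinct $\alpha_2,\dots,\alpha_r$, at most $\Delta$ values of $\alpha_1$ have $G(Q_1)\ne\Gamma$.
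\item Let $p=0$ and let $\alpha_2,\dots,\alpha_r$ be general. Summing over $\alpha_1\in K\setminus\{\alpha_2,\dots,\alpha_r\}$, we have
\[
\sum_{\alpha_1}\Big(\sum_{a\in G(Q_1)}a-\sum_{a\in\Gamma}a\Big)=e_1\Delta .
\]
\item If $\Delta=0$, then $G(Q_1)=\Gamma$ for all parameters and all $p\nmid m$. If $\Delta>0$, then in characteristic zero $G(Q_1)$ depends on the parameters.
\end{enumerate}
\end{thm}
\begin{proof}
The differentials $x^a\,dx/y_j$ with $0\le a<n_j$ are regular and independent. There are $g$ of them, since $\sum_j(1-\beta_j)=1-g$. Fix an $e_1$-class $B$, and write $\theta=\theta_1(B)$ and $N=N_B$. Let $\Omega_B$ be the span of those differentials with $j\in B$. Then $\Omega_B=(x-\alpha_1)^{-\theta}V\,dx$, where
\[
V=\bigoplus_{j\in B}\phi_jK[x]_{<n_j},\qquad \phi_j=\prod_{i\ge2}(x-\alpha_i)^{-\theta_i(j)} .
\]
The space $V$ depends neither on $\alpha_1$ nor on the branches chosen. Let $\nu_1<\dots<\nu_N$ be its vanishing orders at $x=\alpha_1$. The gaps at $Q_1$ are the numbers $v_{Q_1}(\omega)+1$ for regular $\omega\neq0$. So they are the numbers $e_1(\nu_a+1-\theta)$, as $B$ varies. Hence $G(Q_1)=\Gamma$ if and only if the orders are $0,\dots,N-1$ for each $B$.

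1) Assume $N>0$, and let $0\ne\omega\in\Omega_B$. With $Y=K(x,y_{e_1})$ we have $\Omega_B=\omega\LL((\omega)|_Y)$, and $(\omega)|_Y$ has degree at most $(2g-2)/e_1$. So $N\le p$ if $p>0$, and by Theorem~\ref{thm:SV} the Wronskian $W$ of the basis $x^a\phi_j$ of $V$ is nonzero. Put $\Phi=\prod_{j\in B}\phi_j^{n_j}$. Then $W/\Phi$ is a rational function whose finite poles lie among $\alpha_2,\dots,\alpha_r$.

For $i\ge2$, split $V$ according to the $e_i$-classes $C$. The part belonging to $C$ has dimension $N_C'=\sum_{j\in B\cap C}n_j$. It has a basis whose orders at $\alpha_i$ are at least $-\theta_i(C)+a$, for $0\le a<N_C'$. Therefore
\begin{equation}\label{eq:w1}
\ord_{\alpha_i}(W/\Phi)\ge\sum_C\binom{N'_C}{2}-\binom N2=-\sum_{\{j,j'\}\subseteq B,\ i\in\operatorname{supp}(j-j')}n_jn_{j'}=:-\tau_i .
\end{equation}
At infinity $V\subseteq x^{\theta-2}K[[1/x]]$, so $\deg W\le N(\theta-2)-2\binom N2$. Also $\deg\Phi=\sum_{j\in B} n_j(\theta-1-n_j)$. Therefore
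\begin{equation}\label{eq:w2}
\deg(W/\Phi)\le\sum_{j\in B}n_j^2-N^2=-2\sum_{\{j,j'\}\subseteq B}n_jn_{j'} .
\end{equation}
So $M_B=(W/\Phi)\prod_{i\ge2}(x-\alpha_i)^{\tau_i}$ is a nonzero polynomial; put $M_B=1$ if $N=0$. We get $\sum_B\deg M_B\le\Delta$, because $1\notin\operatorname{supp}(j-j')$ for $j,j'\in B$. If no $M_B$ vanishes at $\alpha_1$, then $G(Q_1)=\Gamma$.

2) In characteristic zero, the order of a Wronskian at a point is exactly the sum of the distinct orders of the space, minus $\binom N2$. Hence $\ord_{\alpha_1}M_B=\sum_a(\nu_a-a+1)$. It remains to see that \eqref{eq:w1} and \eqref{eq:w2} are equalities for general $\alpha_2,\dots,\alpha_r$.

The $C$-part of $V$, multiplied by $(x-\alpha_i)^{\theta_i(C)}$, does not depend on $\alpha_i$. So it has consecutive orders starting from $0$ at a general $\alpha_i$, and \eqref{eq:w1} is an equality. With $z=1/x$ we have
\[
x^{2-\theta}V=\bigoplus_{j\in B}\prod_{i\ge2}(1-\alpha_iz)^{-\theta_i(j)}K[z]_{<n_j}.
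\]
Translation in $z$ preserves this family of spaces, and each of them has orders $0,\dots,N-1$ at a general $z$. So a general member has these orders at $z=0$, and \eqref{eq:w2} is an equality.

3) The second statement follows from 1) and 2). Let $\Delta=0$, and consider $B^+=\{j\in B\mid n_j>0\}$. If $B^+$ has at most one element, the orders of $V$ are clearly $0,\dots,N-1$. Otherwise fix $j_0\in B^+$. All nonzero differences of elements of $B^+$ have a support of size two.

We claim that $u=j-j_0$ and $u'=j'-j_0$ have the same support, for any $j,j'\in B^+\setminus\{j_0\}$. Suppose not. Since $\operatorname{supp}(u-u')$ has size two, the two supports share exactly one index $i$, and $u\lambda_i\equiv u'\lambda_i\pmod m$. By \eqref{eq:curve}, $u$ has the same order in $\Z/m$ as $u\lambda_i$, and likewise for $u'$. So $u$ and $u'$ generate the same subgroup of $\Z/m$. They then have the same support, a contradiction.

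Let $U$ be the subgroup generated by these differences. The field $F_U$ is a tame cyclic extension of $K(x)$ branched at only two points, neither of which is $\alpha_1$. So $F_U$ is rational, and $x-\alpha_1$ is a local parameter of it under $Q_1$. With $\omega=dx/y_{j_0}$ we have $\Omega_B=\omega\LL((\omega)|_{F_U})$. A complete linear series on a rational curve has consecutive orders at every point, in every characteristic. Since $\phi_{j_0}$ has order zero, the orders of $V$ are $0,\dots,N-1$.
\end{proof}

\section{Examples in Kummer extensions}\label{sec:ex}
We first remove the condition $\gcd(m,\deg f)=1$ from the family of~\cite{HY}.

\begin{example}
Let $y^m=f(x)^\lambda$ with $\gcd(m,\lambda)=1$ and $f$ general of degree $n$. We may take $\lambda=1$. Put $d=\gcd(m,n)$, $e=m/d$ and $\delta=n/d$. Then $\beta_j=\lceil nj/m\rceil$ for $0\le j<m$. Under the hypothesis of Corollary~\ref{cor:one}, a place $Q$ at infinity has
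\[
G(Q)=\Big\{\delta b+e\big(\nu-\lceil\delta b/e\rceil\big)\ \Big|\ 0\le b<e,\ \ 1\le\nu\le\sum_{c=0}^{d-1}\big(\lceil\delta b/e\rceil+\delta c-1\big)^+\Big\}.
\]
Theorem~\ref{thm:semi} gives the semigroup and the pure gaps at $Q$ together with any zeros of $y$.

For instance, let $y^4=x^6+a_2x^4+a_3x^3+a_4x^2+a_5x+a_6$ in any odd characteristic. Here $g=7$ and $G(Q)=\{1,2,3,4,5,7,9\}$. Expanding $\sqrt f$ at infinity shows that $9$ is a gap exactly when $4a_4\ne a_2^2$, so the set does depend on $f$. For a zero $P$ of $y$, the pure gaps at $(P,Q)$ on a general such curve are
\[
\big(\{1\}\times\{1,2,3,4,5,7\}\big)\cup\big(\{2,5\}\times\{1,2,3\}\big)\cup\big(\{3\}\times\{1,2,3,5\}\big)\cup\{(6,1),(9,1)\}.
\]
Suppose that $P$, $Q$ and $N>18$ further places are rational over $\mathbb F_q$. By Lemma~\ref{lem:CT}, the divisor $17P+Q$ gives an $[N,N-12,\ge8]$ code, where the Goppa bound is $6$.
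\end{example}

The rest of the section concerns the limits of our theorems. First, the divisibility condition in Theorem~\ref{thm:main} cannot be relaxed for any pair of indices.

\begin{prop}
Let $e_1$ and $e_2$ be divisors of $m$, neither dividing the other. There are exponents and a divisor $G$ with just two exceptional places, of ramification indices $e_1$ and $e_2$, and constant on all other fibers, such that $\ell(G)>\mu(G)$ for all parameters.
\end{prop}
\begin{proof}
Put $a=\gcd(e_1,e_2)$ and $b_i=e_i/a\ge2$. Choose $c_i$ prime to $e_i$ with $c_1b_2\equiv1\pmod{b_1}$ and $c_2b_1\equiv1\pmod{b_2}$. Let
\[
y^m=\prod_{i=1}^4z_i^{\lambda_i},\qquad z_i=\frac{x-\alpha_i}{x-\alpha_i'},\qquad
(\lambda_i)=\Big(\frac{c_1m}{e_1},\frac{c_2m}{e_2},\frac ma,1\Big),\qquad
(\omega_i)=\Big(\frac1{b_1},\frac1{b_2},0,\frac{e_1+e_2}{m}\Big).
\]
All $\omega_i$ are less than $1$, since $e_1+e_2<\operatorname{lcm}(e_1,e_2)$. The divisor $A=\sum\omega_i(z_i)_\infty$ is integral and invariant, and
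\[
\chi_{\{j\}}(A)=1-\#\{i\le4\mid\theta_i(j)>\omega_i\}.
\]
For $0\le j<m$ this is positive only if $a\mid j$, $j\equiv0$ or $e_2\pmod{e_1}$, $j\equiv0$ or $e_1\pmod{e_2}$, and $j\le e_1+e_2$. These conditions force $j\in S_0=\{0,e_1,e_2,e_1+e_2\}$.

Let $G=A-e_1Q_1-e_2Q_2$, with $Q_i$ over $\alpha_i$. Every $k_i(B)$ equals $-1$, and every $e_1$-class or $e_2$-class contains at most two elements of $S_0$. So \eqref{eq:chi1} gives $\chi_S(G)\le0$ for all $S$, that is, $\mu(G)=0$.

For $h=1,2$ put $w_h=y^{e_h}\prod_i z_i^{-\lfloor e_h\lambda_i/m\rfloor}$. Since $\theta_i(e_1)+\theta_i(e_2)=\omega_i$, we have $(w_1)_\infty+(w_2)_\infty=A$. At $Q_h$ the function $w_h$ is a power series in $x-\alpha_h$, so $w_h-w_h(Q_h)$ vanishes there to order at least $e_h$. Hence $(w_1-w_1(Q_1))(w_2-w_2(Q_2))$ is a nonzero element of $\LL(G)$.
\end{proof}

\begin{example}[The error can grow linearly in $m$]
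Let $a=2s+1$ and $b=2t+1$ be coprime, with $s,t\ge1$, and let $m=ab$. Take $F=K(x,u,v)$ and $y=uv$, where
\[
u^a=\frac{x-\alpha_2}{x-\alpha_3},\qquad v^b=\frac{x-\alpha_1}{x-\alpha_4}.
\]
Then $e_1=b$ and $e_2=a$. The functions $1/(u-u(Q_1))$ and $1/(v-v(Q_2))$ have pole divisors $bQ_1$ and $aQ_2$. So $G=sbQ_1+taQ_2$ has $\ell(G)\ge(s+1)(t+1)$.

Here $\beta_j$ counts how many of $a,b$ do not divide $j$. Suppose that $S$ contains exactly $I\le2s$ nonzero $a$-classes and $J\le2t$ nonzero $b$-classes. Their union has $2tI+2sJ-IJ$ elements with $\beta_j=2$. By \eqref{eq:chi1},
\[
\chi_S(G)\le1+s(J+1)+t(I+1)-(2tI+2sJ-IJ)=1+s+t+(I-s)(J-t)-st\le1+s+t .
\]
Thus $\ell(G)-\mu(G)\ge st=(a-1)(b-1)/4$ for all parameters. The bound of Theorem~\ref{thm:error} therefore cannot be replaced by $o(m)$.
\end{example}

\begin{example}[Several places in one fiber]
Let $p=0$ and
\[
y^7=\frac{(x-\alpha_1)(x-\alpha_2)}{(x-\alpha_3)(x-\alpha_4)} .
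\]
Let $P_0,\dots,P_6$ lie over a fifth point $\alpha_5$, and let $\eta$ be the constant multiple of $y$ with $\eta(P_\sigma)=\zeta^\sigma$. Put $A=4Q_3+8Q_4$ and $G=A-P_0-2(P_1+P_2+P_4)$.

The numbers $\chi_{\{j\}}(A)$ are $2,2,1,1,1,0,0$. By Chebotar\"ev's theorem~\cite{SL}, every minor of the matrix $(\zeta^{\sigma j})$ of prime order is nonzero in characteristic zero. So $\chi_S(G)$ is $\chi_S(A)$ minus the sum of the $\#S$ largest of $2,2,2,1,0,0,0$. Hence $\mu(G)=0$.

Put $h=(x-\alpha_5)/(x-\alpha_4)$. Near $P_\sigma$ we have $\eta=\zeta^\sigma(1+ch+\cdots)$, with $c$ independent of $\sigma$. Let $T=\{\zeta,\zeta^2,\zeta^4\}$ and $\Pi(X)=\prod_{\tau\in T}(X-\tau)$. For a polynomial $\Lambda$ of degree at most one, the nonzero function $(\eta-1)\Pi(\eta)+h\Lambda(\eta)$ lies in $\LL(A-P_0)$. It lies in $\LL(G)$ if
\[
\Lambda(\tau)=-c\,\tau(\tau-1)\Pi'(\tau)\quad\text{for all }\tau\in T .
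\]
By Lagrange interpolation such a $\Lambda$ exists if $\sum_{\tau\in T}(\tau^2-\tau)=0$. This holds because squaring permutes $T$. So $\ell(G)>\mu(G)$ for all parameters, although $m$ is prime.
\end{example}

\begin{example}[Small characteristic]
Let $p=3$, $m=14$ and $(\lambda_i)=(7,1,2,-10)$, so that $e_1=2$. The even class has $N_B=3$, so $6\in\Gamma$. The field $K(x,y_2)$ is cyclic of degree $7$ over $K(x)$ with exponents $1,2,4$. It is therefore the function field of the Klein quartic $X^3Y+Y^3Z+Z^3X=0$. In characteristic $3$ every tangent of this smooth quartic has contact of order at least three. Hence $3$ is a non-gap at each of its points, and $6\in H(Q_1)$ for all parameters. Some restriction on $p$ is thus needed in Theorem~\ref{thm:main} and Corollary~\ref{cor:one}. We do not claim that our bound on $p$ is optimal.
\end{example}

\end{document}
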